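\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{principle}[theorem]{Principle}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Th}{\mathbb{T}}
\newcommand{\interp}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{{\uparrow}}
\newcommand{\Sup}{\textstyle\bigvee}
\newcommand{\Lub}{\textstyle\bigsqcup}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\app}{app}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\lee}{le}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Pt}{Pt}

\title{Initial Algebras of Domains via Equational Theories}
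\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algebraic effects are modelled in domain theory by DCPO algebras: directed complete partial orders with continuous operations, subject to inequalities. Van Collem, Van der Weide, and Geuvers proved, constructively and predicatively, that every signature has an initial DCPO algebra. Their proof generates the carrier and its order together, as a quotient inductive-inductive type.

We prove the same theorem by ordinary universal algebra. We find the initial DCPO algebra as a subset of one free algebra, for a theory with a single sort and unconditional equations. Nothing is defined simultaneously, and only the non-dependent recursion principle of this free algebra is used. The proof takes place in homotopy type theory, allows infinite arities, needs no choice or resizing, and gives the same universe bound. The theorem in turn implies the recursion principle that we use.
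\end{abstract}

\noindent\textbf{Keywords:} domain theory, initial algebras, equational theories, quotient inductive types.

\section{Introduction}

In domain theory, which goes back to Scott~\cite{Scott}, the types of a programming language denote \emph{directed complete partial orders} (DCPOs). A computational effect can be described by continuous operations and inequalities between them. Nondeterminism, for instance, is described by an associative, commutative and idempotent union. A DCPO with such structure is a \emph{DCPO algebra}, and the effect is interpreted in an initial one.

Initial DCPO algebras are not easy to construct predicatively. If one takes terms modulo provable equality, then one needs choice to define suprema and infinitary operations on the quotient. Van Collem, Van der Weide, and Geuvers~\cite{CWG} solve this problem with a \emph{quotient inductive-inductive type} (QIIT)~\cite{QIIT}. Their carrier and order depend on each other: the supremum constructor takes a proof of directedness, and antisymmetry turns proofs of inequalities into paths. Hence a map out of this type must be defined together with a proof of its monotonicity. This step is delicate, and their formalization overrides Agda's termination checker for it~\cite[Section~6.2]{CWG}.

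In this paper we remove the mutual dependence. We work in a sup-lattice, where the order is the equation $x \vee y = y$ and a join needs no proof of directedness. The laws of a DCPO algebra should hold only for certain elements of the lattice. So instead of a law $s = t$ we impose
\[
  s \vee g = t \vee g,
\]
where the \emph{guard} $g$ is a term that vanishes on those elements. What remains is a plain equational theory.

\subsection{Contribution and Overview}

We give a new proof that every signature has an initial DCPO algebra (Theorem~\ref{thm:initial}), with the induction principle of~\cite{CWG} (Theorem~\ref{thm:induction}). Our list of equations is about as long as their list of constructors. The simplification is in the machinery behind the list: we need no induction-induction, no inductively defined order, no constructors that take proofs about the type being defined (apart from set truncation), and no dependent eliminator for that type.

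Sections~\ref{sec:prelims} and~\ref{sec:algebras} recall the definitions. In Section~\ref{sec:lattices} we attach an equational theory to a signature and prove two lemmas about its models. We deduce the theorem in Section~\ref{sec:initial}. Section~\ref{sec:examples} contains two examples, one of which gives the converse. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss related work and conclude.

\subsection{Foundations}

As in~\cite{CWG}, we work in homotopy type theory~\cite{HoTT} without excluded middle, choice or resizing. We use function extensionality, propositional extensionality and propositional truncation, as is usual in predicative domain theory~\cite{dJE}. Universes are cumulative, subsets are proposition-valued predicates, and existence is truncated.

In place of QIITs we use their special case Principle~\ref{pr:free}. There is a price: Lemma~\ref{lem:model} uses propositional extensionality, a consequence of univalence which the proof in~\cite{CWG} does not need, and we apply recursion with a target in a higher universe. Our computation rules hold propositionally. The proof has not been formalized.

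\section{Preliminaries on Equational Theories}\label{sec:prelims}

We begin with the type former on which the construction rests. Throughout, we fix universes $\UU : \VV$. The main case is $\VV = \UU^+$.

\begin{definition}
An \textbf{equational theory} in $\VV$ consists of a type of operation symbols, each with a type as its arity, and a type of equations, each given by a type of variables and two terms over it. All these types lie in $\VV$. A \textbf{model} is a set $L$ with a map $(B \to L) \to L$ for each symbol of arity $B$, such that the equations hold under all assignments. A \textbf{homomorphism} is a map that commutes with the operations.
\end{definition}

We write $\interp{t}_\rho$ for the value of a term $t$ under an assignment $\rho$. If a map $h$ commutes with the operations, then induction on $t$ gives
\begin{equation}\label{eq:natural}
  h(\interp{t}_\rho) = \interp{t}_{h \circ \rho}.
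\end{equation}

\begin{principle}\label{pr:free}
Every equational theory in $\VV$ has a model $F : \VV$ with a homomorphism $F \to L$ to each model $L$, in any universe.
\end{principle}

This is the recursion principle of the set-truncated higher inductive type whose points are generated by the operations and whose paths are generated by the equations. Such types are known as \emph{QW-types}~\cite{FPS}. We do not require the homomorphism to be unique.

\section{Signatures and Algebras}\label{sec:algebras}

Next we recall the notions of~\cite{CWG}. A family $\alpha : I \to X$ in a poset is \emph{directed} if $I$ is inhabited and for all $i,j$ there exists $k$ with $\alpha_i, \alpha_j \sqsubseteq \alpha_k$. A \emph{DCPO} is a poset in which each directed family with $I : \UU$ has a supremum $\Lub \alpha$. A map $f$ is \emph{continuous} if $f(\Lub\alpha)$ is always a least upper bound of $f \circ \alpha$. Continuous maps are monotone and closed under composition.

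\begin{definition}
A \textbf{signature} $\Sigma$ in $\VV$ consists of
\begin{itemize}
  \item a type $\Sigma_A$ and, for each $a : \Sigma_A$, an arity $B_a$ and a DCPO $C_a$ of constants;
  \item a type $\Sigma_E$ and, for each $e : \Sigma_E$, a type $V_e$ of variables and terms $s_e, t_e$ over $V_e$.
\end{itemize}
Terms are built from symbols $(a,c)$ of arity $B_a$, where $c : C_a$. All these types, and the orders of the $C_a$, lie in $\VV$.
\end{definition}

We put $M_a(X) = (B_a \to X) \times C_a$. For a poset $X$ we order $M_a(X)$ componentwise. If $X$ is a DCPO, then so is $M_a(X)$, with componentwise suprema.

\begin{definition}
An \textbf{algebra} for $\Sigma$ is a DCPO $X$ with continuous maps $\op_a : M_a(X) \to X$ such that $\interp{s_e}_\rho \sqsubseteq \interp{t_e}_\rho$ for all $e$ and all $\rho : V_e \to X$. A \textbf{morphism} is a continuous map that commutes with the operations. A \textbf{subalgebra} is a subset closed under the operations and under directed suprema.
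\end{definition}

A subalgebra inherits the inequalities by~\eqref{eq:natural}, so it is an algebra and its inclusion is a morphism. The subset on which two morphisms agree is a subalgebra, and so is any intersection of subalgebras.

\section{Lattices with Tests}\label{sec:lattices}

In this section we fix a signature $\Sigma$ in $\VV$ and define an equational theory $\Th_\Sigma$. We then show that each of its models contains an algebra, and that every algebra arises in this way.

\subsection{The Theory}

Let $I$ range over $\UU$, and let $K$ range over the types $I$, $B_a$ and $V_e$. A model $L$ has three groups of operations.
\begin{itemize}
  \item \emph{Joins}: a constant $0$, a binary operation $\vee$, and $\Sup : (K \to L) \to L$ for each $K$.
  \item \emph{The operations of $\Sigma$}: maps $\app_a : M_a(L) \to L$, that is, one operation of arity $B_a$ for each $c : C_a$. These interpret the terms of $\Sigma$.
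  \item \emph{Tests}: a unary operation $\pt$, a binary operation $\lee$, a constant $\lee(c,c')$ for all $a$ and $c,c' : C_a$, and $\ex : (I \to L) \to L$ for each $I$.
\end{itemize}
We think of a test as passed when its value is $0$. Then $\pt$ reads ``is a point'', $\lee$ reads ``is below'', $\ex$ reads ``there exists'', and a join of tests is their conjunction.

We extend the tests to tuples. For $x : K \to L$, and for $m = (y,c)$ and $m' = (y',c')$ in $M_a(L)$, we put
\[
  \pt(x) = \Sup_k \pt(x_k), \qquad
  \pt(m) = \pt(y), \qquad
  \lee(m,m') = \lee(c,c') \vee \Sup_b \lee(y_b,y'_b).
\]
For an $I$-indexed family $\alpha$ in $L$ or in $M_a(L)$, we transcribe directedness as the term
\[
  \dir(\alpha) = \Sup_i \pt(\alpha_i) \;\vee\; \Sup_i \Sup_j \ex_k \bigl(\lee(\alpha_i,\alpha_k) \vee \lee(\alpha_j,\alpha_k)\bigr).
\]
If $\mu_i = (x_i,c_i)$ is a family in $M_a(L)$ whose constants $c_i$ form a directed family, then $\Sup\mu$ denotes $(\lambda b.\,\Sup_i x_i(b),\ \Lub_i c_i)$. Lastly, we abbreviate two kinds of equation:
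\[
  s \le t \ \text{ stands for } \ s \vee t = t,
  \qquad\qquad
  g \vdash s = t \ \text{ stands for } \ s \vee g = t \vee g .
\]

\begin{figure}[ht]
\textsc{Joins}
\begin{gather*}
  x \vee y = y \vee x \qquad (x \vee y) \vee z = x \vee (y \vee z) \qquad x \vee x = x \qquad 0 \vee x = x \\
  x_k \le \Sup_l x_l \qquad\quad \Sup_l x_l \le \Sup_l (x_l \vee y) \qquad\quad \Sup_l y \le y
\end{gather*}
\textsc{Tests}
\[
  \lee(x, x \vee y) = 0 \qquad\quad
  \lee(c,c') = 0 \ \text{ for } c \sqsubseteq c' \qquad\quad
  \ex_i x_i \le x_k
\]
\textsc{Guarded laws}
\begin{align*}
  \pt(m)       &\ \vdash\ \pt(\app_a(m)) = 0                          \tag{\textsc{App-Pt}} \\
  \dir(\alpha) &\ \vdash\ \pt(\Sup \alpha) = 0                        \tag{\textsc{Sup-Pt}} \\
  \dir(\mu)    &\ \vdash\ \app_a(\Sup \mu) = \Sup_i \app_a(\mu_i)     \tag{\textsc{Cont}} \\
  \pt(\rho)    &\ \vdash\ \interp{s_e}_\rho \le \interp{t_e}_\rho     \tag{\textsc{Ineq}}
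\end{align*}
\caption{Equations of $\Th_\Sigma$}\label{fig:theory}
\end{figure}

\begin{definition}
The theory $\Th_\Sigma$ has the operations above and the equations in Figure~\ref{fig:theory}. In the guarded laws, $m : M_a(L)$, $\alpha : I \to L$, $\mu : I \to M_a(L)$ and $\rho : V_e \to L$, where $I$ is inhabited and the constants of $\mu$ form a directed family.
\end{definition}

The side conditions concern only $I$ and elements of $C_a$. They select which equations we include, and they put no constraint on the variables, which range over all of $L$. Since $\UU : \VV$, the symbols and the equations are indexed by types in $\VV$. Hence $\Th_\Sigma$ is an equational theory in $\VV$.

The first group is the usual way to say that $\le$ is a partial order with least element $0$ and joins $\vee$ and $\Sup$. In particular, if $x_l \le y$ for all $l$, then $\Sup_l x_l \le \Sup_l (x_l \vee y) = \Sup_l y \le y$.

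\subsection{From Models to Algebras}

\begin{definition}
A \textbf{point} of a model $L$ is an element $x$ with $\pt(x) = 0$. We write $\Pt(L)$ for the set of points, ordered by $\le$.
\end{definition}

\begin{lemma}\label{lem:points}
For every model $L$ of $\Th_\Sigma$, the poset $\Pt(L)$ is an algebra for $\Sigma$, with suprema $\Sup$ and operations $\app_a$. Every homomorphism $L \to L'$ restricts to a morphism $\Pt(L) \to \Pt(L')$.
\end{lemma}
\begin{proof}
A join of zeros is zero, so $\pt$ vanishes on tuples of points. If $x \le y$, then $\lee(x,y) = \lee(x,x \vee y) = 0$. Hence also $\lee(m,m') = 0$ whenever $m \le m'$ in $M_a(L)$. Moreover, $\ex_i x_i = 0$ if there exists $k$ with $x_k = 0$; truncated existence suffices because $L$ is a set. It follows that $\dir$ vanishes on directed families in $\Pt(L)$ and in $M_a(\Pt(L))$.

On these arguments the guards are $0$, so the four guarded laws hold without their guards. By \textsc{App-Pt} and \textsc{Sup-Pt}, the points are closed under $\app_a$ and directed joins. By \textsc{Cont} the operations are continuous, and by \textsc{Ineq} and~\eqref{eq:natural} the inequalities hold.

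A homomorphism preserves $\pt$ and $0$, so it maps points to points. It preserves $\Sup$ and $\app_a$, so its restriction is a morphism.
\end{proof}

\subsection{From Algebras to Models}

In the other direction, we represent an element of an algebra by its set of upper bounds, and we give each test its intended meaning.

\begin{lemma}\label{lem:model}
For every algebra $X$ there is a model $\widehat X$ of $\Th_\Sigma$ with an isomorphism of algebras $\Pt(\widehat X) \cong X$.
\end{lemma}
\begin{proof}
Take a universe $\WW$ that includes $\VV$ and contains $X$ and the values of its order. Let $X^\top$ be $X$ with a new greatest element $\top$, and let $\widehat X$ be the type of subsets of $X^\top$ with truth values in $\WW$. By function and propositional extensionality, $\widehat X$ is a poset under \emph{reverse} inclusion. Its least element is $X^\top$ and its joins are intersections, so \textsc{Joins} holds.

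For $x : X$ put $\up x = \{y \mid x \sqsubseteq y\}$, and call such subsets \emph{principal}. We have
\begin{equation}\label{eq:up}
  \up x \le \up x' \iff x \sqsubseteq x',
  \qquad\quad
  \up x = \Sup_i \up \beta_i \ \text{ if $x$ is a least upper bound of $\beta$}.
\end{equation}
In particular $\up$ is injective. We apply $\up$ componentwise to tuples and families, leaving constants unchanged. For a proposition $P$ put $[P] = \{y \mid P\}$. Since $X^\top$ is inhabited, $[P] = 0$ if and only if $P$ holds. Now define
\begin{gather*}
  \pt(S) = [S \text{ is principal}], \qquad
  \lee(S,T) = [S \le T], \qquad
  \lee(c,c') = [c \sqsubseteq c'], \qquad
  \ex_i S_i = \textstyle\bigcup_i S_i, \\
  \app_a(m) = \{\, y \mid \text{there exists } n : M_a(X) \text{ with } m = \up n \text{ and } \op_a(n) \sqsubseteq y \,\}.
\end{gather*}
Here equality of subsets is expressed as mutual inclusion, so that all truth values lie in $\WW$. The equations \textsc{Tests} hold by definition, and the injectivity of $\up$ gives
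\begin{equation}\label{eq:app}
  \app_a(\up n) = \up \op_a(n).
\end{equation}

It remains to check the guarded laws. Intersections and unions of subsets $[P]$ correspond to universal and existential quantification. So each guard has the form $[P]$. For $\pt$, the proposition $P$ says that all components are principal. For $\dir$, it also says that any two members of the family lie below a third. The equation $S \cap [P] = T \cap [P]$ holds as soon as $P$ implies $S = T$. We may therefore assume $P$ and prove the unguarded equation.

A principal subset determines its generator, so no choice is needed to write $m = \up n$, $\alpha = \up\beta$, $\mu = \up\nu$ or $\rho = \up\sigma$, respectively. The families $\beta$ and $\nu$ are directed, because $I$ is inhabited and $\up$ reflects the order. By \eqref{eq:natural}, \eqref{eq:up} and~\eqref{eq:app}, and because $X$ is an algebra, we have
\begin{itemize}
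  \item \textsc{App-Pt}: $\app_a(m) = \up \op_a(n)$ is principal;
  \item \textsc{Sup-Pt}: $\Sup\alpha = \up \Lub\beta$ is principal;
  \item \textsc{Cont}: $\app_a(\Sup\mu) = \app_a(\up\Lub\nu) = \up\op_a(\Lub\nu) = \Sup_i \up\op_a(\nu_i) = \Sup_i \app_a(\mu_i)$;
  \item \textsc{Ineq}: $\interp{s_e}_\rho = \up\interp{s_e}_\sigma \le \up\interp{t_e}_\sigma = \interp{t_e}_\rho$.
\end{itemize}
Thus $\widehat X$ is a model. Its points are exactly the principal subsets, so $\up : X \to \Pt(\widehat X)$ is an order isomorphism. It commutes with the operations by~\eqref{eq:app}.
\end{proof}

\begin{remark}
The model $\widehat X$ lives in $\WW^+$, and we never resize it. It serves only as a target for recursion and plays no part in the definition of the initial algebra. The argument is therefore predicative.
\end{remark}

\section{Initial Algebra}\label{sec:initial}

The two lemmas give an algebra that maps to every algebra. We make these maps unique by passing to a subalgebra, following Freyd's proof of the adjoint functor theorem~\cite[Section~V.6]{MacLane}.

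\subsection{Construction of the Initial Algebra}

Let $F$ be the model of $\Th_\Sigma$ given by Principle~\ref{pr:free}. For every algebra $X$ we have a homomorphism $F \to \widehat X$. By Lemmas~\ref{lem:points} and~\ref{lem:model}, it restricts to a morphism
\[
  w_X : \Pt(F) \to \Pt(\widehat X) \cong X .
\]

\begin{definition}
We define
\[
  A_\Sigma = \{\, x : \Pt(F) \mid u(x) = x \text{ for every morphism } u : \Pt(F) \to \Pt(F) \,\}.
\]
\end{definition}

This is an intersection of subalgebras of $\Pt(F)$, and hence an algebra. Both $F$ and its order lie in $\VV$. So does the type of morphisms $u$, because continuity quantifies only over index types in $\UU$, and $\UU : \VV$. Thus the carrier and the order of $A_\Sigma$ lie in $\VV$.

\subsection{Initiality}

We first derive the induction principle, from which uniqueness follows.

\begin{theorem}\label{thm:induction}
Let $Y$ be a subset of $A_\Sigma$, with truth values in any universe, that is closed under the operations and under directed suprema. Then $Y$ contains every element of $A_\Sigma$.
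\end{theorem}
\begin{proof}
The subalgebra $Y$ is an algebra, so we have $w_Y : \Pt(F) \to Y$. Composing with the inclusion into $\Pt(F)$ gives an endomorphism $u$ of $\Pt(F)$ with values in $Y$. Every $x : A_\Sigma$ satisfies $x = u(x)$, and so lies in $Y$.
\end{proof}

\begin{theorem}\label{thm:initial}
Every signature $\Sigma$ in $\VV$ has an initial algebra whose carrier and order lie in $\VV$. More precisely, there is exactly one morphism $A_\Sigma \to X$ for each algebra $X$, in any universe.
\end{theorem}
\begin{proof}
The restriction of $w_X$ is a morphism $A_\Sigma \to X$. Any two such morphisms agree on a subalgebra, and hence everywhere by Theorem~\ref{thm:induction}.
\end{proof}

For $\VV = \UU^+$ this is the universe bound of~\cite{CWG}. When their QIIT is available, it is isomorphic to $A_\Sigma$, since both are initial.

\section{Examples}\label{sec:examples}

The applications in~\cite[Section~7]{CWG}, such as coalesced sums, coequalizers and free algebras, rest on initiality and induction, so they carry over to $A_\Sigma$. We look at one of them to illustrate the guards, and then at an example that gives the converse of our result.

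\subsection{Powerdomain}

The signature for the Plotkin powerdomain of a DCPO $D$ has a nullary operation with constants $D$ and a binary operation $\cup$. Its inequalities make $\cup$ associative, commutative and idempotent. In $\Th_\Sigma$ the inequality $x \cup x \sqsubseteq x$ amounts to
\[
  x \cup x \le x \vee \pt(x).
\]
For a point $x$, the last term vanishes and we recover the original inequality. The lattice $F$ also contains other elements, such as joins of families that are not directed. These need not be points, and the guard exempts them from idempotence. The powerdomain is the subset $A_\Sigma$ of $F$.

\subsection{Discrete Algebras}

Equational theories can themselves be seen as signatures. This shows that Principle~\ref{pr:free} is no stronger than the theorem we derived from it.

\begin{proposition}\label{prop:converse}
Suppose that every signature in $\VV$ has an algebra in $\VV$ with a morphism to each algebra, in any universe. Then Principle~\ref{pr:free} holds.
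\end{proposition}
\begin{proof}
Given an equational theory, form a signature with the same operations, the one-element DCPO as constants, and two opposite inequalities for each equation. Let $A$ be the algebra given by the hypothesis. By antisymmetry, its carrier is a model of the theory.

Let $L$ be any model, ordered by equality. Directed families in $L$ and in $M_a(L)$ are constant and have an inhabited index type. So they have suprema, and all operations are continuous. Thus $L$ is an algebra, and the morphism $A \to L$ is a homomorphism.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Van Collem, Van der Weide, and Geuvers~\cite{CWG}. The notions of signature and algebra and the statements of Theorems~\ref{thm:induction} and~\ref{thm:initial} are theirs, and theirs is the only earlier predicative proof for general signatures that we know of. It extends the QIIT for the partiality monad by Altenkirch, Danielsson, and Kraus~\cite{ADK}. For partiality, Chapman, Uustalu, and Veltri~\cite{CUV} already avoid induction-induction by using a free countably complete semilattice.

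Outside the predicative setting, Abramsky and Jung~\cite[Chapter~6]{AJ} obtain free algebras for finitary signatures from the adjoint functor theorem. Jung, Moshier, and Vickers~\cite{JMV} find a presented DCPO inside a sup-lattice of ideals, and we owe to them the idea of looking for a DCPO inside a sup-lattice. Keimel and Lawson~\cite{KL} extend operations to a lattice of closed sets, where in general only linear laws survive. We avoid this obstacle, because guarded laws need to be checked only on principal subsets.

Claessen and Smallbone~\cite{CS} translate conditional equations into equations by adding operations, in classical finitary logic. Our guards are a variant of this idea, in which the lattice supplies the conditional and $\ex$ handles the quantifier in directedness. The map $\up$ is the Yoneda embedding of the opposite poset, and our extension of the operations along it resembles the extensions into injective types studied by Escard\'o~\cite{Escardo}. The passage from $\Pt(F)$ to $A_\Sigma$ is Freyd's argument~\cite{MacLane}. Awodey, Frey, and Speight~\cite{AFS} use related equalizers to obtain induction principles in impredicative type theory.

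QW-types are due to Fiore, Pitts, and Steenkamp~\cite{FPS}, who construct them in toposes from a weak choice principle. They note that QW-types do not obviously encode conditional equations. Lumsdaine and Shulman~\cite[Section~9]{LS}, building on Blass~\cite{Blass}, give an infinitary higher inductive type of this kind that cannot be constructed from pushouts and natural numbers. Avrillon, Kaposi, Lafont, Najmaei, and Rosain~\cite{TwoSorts} reduce the QIITs of generalized algebraic theories to two sorts, one indexed over the other. Their reduction is general, but its result is still inductive-inductive.

\section{Conclusions and Future Work}\label{sec:conclusion}

We have obtained the initial DCPO algebra of a signature from one free algebra for an equational theory. The points of any model of this theory form a DCPO algebra, every DCPO algebra is of this form, and Freyd's argument turns the points of the free model into an initial algebra. By Proposition~\ref{prop:converse}, the existence statement of Theorem~\ref{thm:initial} is equivalent to Principle~\ref{pr:free} over our base theory.

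A natural next step is to formalize the proof. It would also be interesting to know which other QIITs can be replaced by equational theories with guards.

\end{document}
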